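\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Gk}{\mathcal{G}_\kappa}
\newcommand{\Y}{\mathsf{X}}

\begin{document}

\title[Bessel Operators in Weighted $L_1$-Spaces]{A Short Proof of the Generation Theorem for Bessel Operators in Weighted $L_1$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Guidotti, Lauren\c{c}ot, and Walker states that $\partial_x^2+\kappa x^{-1}\partial_x$, with an explicit domain, generates a bounded and positive analytic semigroup of angle $\pi/2$ in $L_1((0,\infty),x^m\rd x)$ when $\kappa<1$ and $\kappa-2<m\le1$. The full theorem, including the domain and the contraction property, is derived from one estimate of the Green function at a fixed spectral parameter, a scaling argument, and one integration by parts.
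\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Given $\kappa<1$, we study the Bessel operator
\begin{equation*}
\Gk f(x):=f''(x)+\frac{\kappa}{x}f'(x)=x^{-\kappa}\big(x^\kappa f'(x)\big)',\quad x>0,
\end{equation*}
with derivatives taken in $\mathcal{D}'((0,\infty))$, in the complex spaces
\begin{equation*}
X_m:=L_1\big((0,\infty),x^m\rd x\big),\quad m\in\R.
\end{equation*}
For an interval $J\subset\R$ we write $\Y_J:=\bigcap_{n\in J}X_n$. The generation properties of $\Gk$ in weighted $L_p$-spaces with $1<p<\infty$ are obtained in \cite{MNS22}, see also \cite{MNS18}. The case $p=1$ is settled by the following result, which is \cite[Theorem~1.1]{GLW}, except that contractivity is stated there only for $m>\kappa$.

\begin{thm}\label{T1}
Assume that $\kappa<1$ and $m\in(\kappa-2,1]$, and set
\begin{equation}\label{J}
J:=\begin{cases}
(\kappa-2,m] & \text{if }\kappa-2<m\le\kappa,\\
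[m-2,m] & \text{if }\kappa<m<1,\\
(-1,1] & \text{if }m=1.
\end{cases}
\end{equation}
Denote by $A_{1,m}$ the restriction of $\Gk$ to
\begin{equation*}
\dom(A_{1,m}):=\begin{cases}
\big\{f\in\Y_J\,\big|\,\Gk f\in X_m\big\} & \text{if }m<1,\\[1mm]
\big\{f\in\Y_J\,\big|\,\Gk f\in X_1,\ \lim_{x\to0}f(x)=0\big\} & \text{if }m=1.
\end{cases}
\end{equation*}
Then $A_{1,m}$ is the generator of a positive, bounded analytic semigroup of angle $\pi/2$ on $X_m$. If $m\in[\kappa,1]$, then $\|e^{tA_{1,m}}\|_{\mathcal{L}(X_m)}\le1$ for all $t\ge0$.
\end{thm}

The proof in \cite{GLW} starts from the heat kernel and relies on the $L_p$-theory and the complex-time Gaussian bounds of \cite{MNS22}. Boundedness, strong continuity, and analyticity of the semigroup are verified by three separate kernel computations. The generator is then identified by duality, its domain is determined case by case, and contractivity is obtained from a regularized dissipativity estimate. The last two steps require a study of the boundary behavior of arbitrary elements of the domain.

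The purpose of this note is to give a proof in which none of these steps occurs. We solve the ordinary differential equation $\lambda f-\Gk f=g$ by variation of constants for a \emph{fixed} $\lambda\notin(-\infty,0]$. In $L_1$-spaces, Tonelli's theorem reduces the mapping properties of the solution operator to the size of an explicit function of one variable near $0$ and near $\infty$. A single computation then shows that this operator is bounded from $X_m$ to $X_n$ for every $n\in J$, which yields the resolvent and all three domains at once. The dependence on $\lambda$ need not be followed, because the sectorial estimate is automatic for an operator that is homogeneous under dilations. Finally, the resolvent at $\lambda=1$ is positive, so that contractivity only has to be tested on non-negative data with compact support. Only the classical asymptotics of the modified Bessel functions and two textbook facts on semigroups are used without proof.

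These tools have a history. The scheme of bounding the Green operator for fixed $\lambda$ and then using compactness and scaling is that of \cite[Sections~2 and~4]{MS}, where Schr\"odinger operators with supercritical inverse square potentials are treated in $L_2$. The Green kernel of the Bessel operator is estimated in $L_2$, partly by Schur's test, in \cite[Section~4]{BDG}, and the formula \eqref{R} below appears in both \cite{MNS22} and \cite{GLW}. Our uniqueness argument is the one of \cite[Proposition~3.3]{MNS22} and \cite[Lemma~3.3]{GLW}, and the identity \eqref{id} also underlies \cite[Lemma~3.6]{GLW}. What is added here is the direct estimate \eqref{w}, which makes the scheme work in $X_m$ with the exact domain, and the sign argument in Lemma~\ref{L4}.

As in \cite{GLW}, a change of variables carries Theorem~\ref{T1} over to
\begin{equation*}
\mathcal{A}_\alpha(a,b)f(x):=x^\alpha\Big(f''(x)+\frac{a}{x}f'(x)+\frac{b}{x^2}f(x)\Big),\quad x>0.
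\end{equation*}
The next statement combines the singular case $\alpha<2$ and the degenerate case $\alpha>2$, see \cite[Theorems~1.2 and~1.4]{GLW}. In it, the endpoints of an interval may come in either order, so that $(p,q]$ stands for $[q,p)$ when $q<p$.

\begin{thm}\label{T2}
Let $(\alpha,a,b)\in\R^3$ satisfy $\alpha\ne2$ and $D:=(a-1)^2-4b>0$. Put $(\delta,x_0):=(\sqrt{D},0)$ if $\alpha<2$ and $(\delta,x_0):=(-\sqrt{D},\infty)$ if $\alpha>2$, and
\begin{equation*}
n_0:=\frac{a-3-\delta}{2},\qquad n_1:=\frac{1-2\alpha+a-\delta}{2},\qquad n_2:=\frac{1-2\alpha+a+\delta}{2}.
\end{equation*}
For $n\in(n_0,n_2]$, denote by $\mathbb{A}_n$ the restriction of $\mathcal{A}_\alpha(a,b)$ to the functions $f$ such that $\mathcal{A}_\alpha(a,b)f\in X_n$ and
\begin{itemize}
\item[(c1)] $f\in\Y_{(n_0,n]}$, if $n\in(n_0,n_1]$;
\item[(c2)] $f\in\Y_{[n-2+\alpha,n]}$, if $n\in(n_1,n_2)$;
\item[(c3)] $f\in\Y_{(n-2+\alpha,n]}$ and $\lim_{x\to x_0}x^{(a-1+\delta)/2}f(x)=0$, if $n=n_2$.
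\end{itemize}
Then $\mathbb{A}_n$ is the generator of a positive, bounded analytic semigroup of angle $\pi/2$ on $X_n$, which is contractive for $n\in[n_1,n_2]$.
\end{thm}

The statements in \cite{GLW} also allow $D=0$, although their proofs assume $D>0$. With these domains the conclusion fails for $D=0$, see Remark~\ref{R2}.

Section~\ref{S2} collects the facts on Bessel functions and the scaling argument. Theorem~\ref{T1} is proved in Section~\ref{S3} and Theorem~\ref{T2} in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

Let $\nu:=(1-\kappa)/2>0$ and $\vartheta:=x\partial_x$. We take the following facts from \cite[9.6.1, 9.6.9, 9.6.10, 9.6.15, 9.7.1, 9.7.2]{AS}. The modified Bessel functions $I_\nu$ and $K_\nu$ solve $(z\partial_z)^2v=(z^2+\nu^2)v$ for $\mathrm{Re}\,z>0$, are positive on $(0,\infty)$, and satisfy $I_\nu'K_\nu-I_\nu K_\nu'=1/z$. On each ray $\arg z=\mathrm{const}\in(-\pi/2,\pi/2)$,
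\begin{gather*}
I_\nu(z)=\sum_{k=0}^\infty\frac{(z/2)^{\nu+2k}}{k!\,\Gamma(\nu+k+1)},\qquad \lim_{z\to0}z^\nu K_\nu(z)=2^{\nu-1}\Gamma(\nu),\\
I_\nu(z)\sim\frac{e^z}{\sqrt{2\pi z}}\quad\text{and}\quad K_\nu(z)\sim\sqrt{\frac{\pi}{2z}}\,e^{-z}\quad\text{as }|z|\to\infty.
\end{gather*}
For $\lambda\in\C\setminus(-\infty,0]$ we set $\sigma:=\mathrm{Re}\sqrt\lambda>0$ and
\begin{equation*}
\varphi(x):=x^\nu I_\nu\big(\sqrt\lambda\,x\big),\qquad \psi(x):=x^\nu K_\nu\big(\sqrt\lambda\,x\big),\quad x>0.
\end{equation*}
Since $\Gk=x^{-2}\vartheta(\vartheta-2\nu)$, we have $\Gk(x^\nu v)=x^{\nu-2}(\vartheta^2-\nu^2)v$, and the facts above translate into
\begin{align}
&\Gk\varphi=\lambda\varphi,\qquad \Gk\psi=\lambda\psi,\qquad x^\kappa(\varphi'\psi-\varphi\psi')=1,\label{ode}\\
&\varphi(x)=O(x^{1-\kappa}),\qquad \psi(x)\to c_0\qquad\text{as }x\to0,\label{zero}\\
&|\varphi(x)|\sim c_1x^{-\kappa/2}e^{\sigma x},\qquad |\psi(x)|\sim c_2x^{-\kappa/2}e^{-\sigma x}\qquad\text{as }x\to\infty,\label{inf}
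\end{align}
with non-zero constants $c_0,c_1,c_2$ depending on $\lambda$. If $\lambda>0$, then $\varphi$ and $\psi$ are positive, and the series shows that $x^{\kappa-1}\varphi(x)$ is increasing.

The next lemma is the scaling argument, cf.\ \cite[Section~4]{MS}.

\begin{lem}\label{L1}
Let $A$ be a densely defined restriction of $\Gk$ in $X_m$ whose domain is invariant under $f\mapsto f(s\,\cdot)$ for all $s>0$. Assume that $\lambda-A:\dom(A)\to X_m$ has an inverse $R_\lambda\in\mathcal{L}(X_m)$ for every $\lambda\in\C\setminus(-\infty,0]$. Then $A$ generates a bounded analytic semigroup of angle $\pi/2$. This semigroup is positive if $R_\lambda\ge0$ for all $\lambda>0$, and contractive if $\|R_1\|\le1$.
\end{lem}

\begin{proof}
The operator $A$ is closed, as it has a bounded resolvent. The isometric isomorphisms $U_sf:=s^{m+1}f(s\,\cdot)$ of $X_m$ satisfy $AU_s=s^2U_sA$, whence
\begin{equation*}
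s^2\lambda R_{s^2\lambda}=U_s\,\lambda R_\lambda\,U_s^{-1},\quad s>0.
\end{equation*}
Thus $\|\lambda R_\lambda\|$ depends only on $\arg\lambda$. A resolvent is continuous in the operator norm, so that
\begin{equation*}
\sup_{\lambda\neq0,\ |\arg\lambda|\le\omega}\|\lambda R_\lambda\|=\max_{|\tau|\le\omega}\|R_{e^{i\tau}}\|<\infty\quad\text{for each }\omega\in(0,\pi).
\end{equation*}
A closed, densely defined operator with this property generates a strongly continuous, bounded analytic semigroup of angle $\pi/2$ \cite[Section~II.4.a]{EN}. The remaining assertions follow from Euler's formula $e^{tA}f=\lim_{k\to\infty}\big(\frac{k}{t}R_{k/t}\big)^kf$ \cite[Corollary~III.5.5]{EN}, since $\|\lambda R_\lambda\|=\|R_1\|$ for $\lambda>0$.
\end{proof}

\section{The Resolvent and the Semigroup\texorpdfstring{ in $X_m$}{}}\label{S3}

Throughout this section $\kappa<1$ and $\kappa-2<m\le1$. The interval $J$ in \eqref{J} contains $m$, and every $n\in J$ satisfies
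\begin{equation}\label{n}
n>\kappa-2,\qquad m-2\le n\le m,\qquad (m,n)\ne(1,-1).
\end{equation}

\begin{prop}\label{P1}
Let $\lambda\in\C\setminus(-\infty,0]$. Then $\lambda-A_{1,m}:\dom(A_{1,m})\to X_m$ is bijective. Its inverse is bounded on $X_m$ and is given by
\begin{equation}\label{R}
R_\lambda g(x):=\psi(x)\int_0^x\varphi(r)g(r)\,r^\kappa\,\rd r+\varphi(x)\int_x^\infty\psi(r)g(r)\,r^\kappa\,\rd r,\quad x>0.
\end{equation}
\end{prop}

\begin{proof}
All constants may depend on $\lambda$, $\kappa$, $m$, and $n$. By \eqref{zero}, \eqref{inf}, and $m\le1$, the function $\psi$ is bounded and
\begin{equation}\label{b}
r^\kappa|\varphi(r)|\le Cr^m\ \text{ for }r\le1,\qquad r|\psi(r)|\le Cr^m\ \text{ for }r>0.
\end{equation}
Let $g\in X_m$. Both integrals in \eqref{R} converge absolutely by \eqref{b}, and we set $f:=R_\lambda g$.

\medskip
\noindent\textbf{(i)} \emph{The equation.} The function $f$ is locally absolutely continuous, and $f'$ is given by \eqref{R} with $\psi'(x)$ and $\varphi'(x)$ in front of the integrals. Differentiating once more and using \eqref{ode}, we get
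\begin{equation*}
\Gk f=\lambda f+x^\kappa(\psi'\varphi-\varphi'\psi)g=\lambda f-g.
\end{equation*}

\medskip
\noindent\textbf{(ii)} \emph{The estimate.} Let $n\in J$. Tonelli's theorem gives $\|f\|_{X_n}\le\int_0^\infty w(r)|g(r)|\,\rd r$, where
\begin{equation*}
w(r):=r^\kappa|\psi(r)|\int_0^r|\varphi(x)|\,x^n\,\rd x+r^\kappa|\varphi(r)|\int_r^\infty|\psi(x)|\,x^n\,\rd x.
\end{equation*}
We claim that
\begin{equation}\label{w}
w(r)\le Cr^m,\quad r>0.
\end{equation}
Since $n>\kappa-2$, the function $w$ is finite and continuous, so only the two ends of the half-line matter. As $r\to\infty$, \eqref{inf} and l'H\^opital's rule show that the two integrals are $O(r^{n-\kappa/2}e^{\sigma r})$ and $O(r^{n-\kappa/2}e^{-\sigma r})$, respectively. Hence $w(r)=O(r^n)=O(r^m)$. As $r\to0$, we infer from \eqref{zero} that
\begin{equation*}
w(r)=O\Big(r^{n+2}+r+r\int_r^1x^n\,\rd x\Big)=\begin{cases}
O(r^{n+2}+r) & \text{if }n\ne-1,\\
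O(r|\ln r|) & \text{if }n=-1.
\end{cases}
\end{equation*}
This is $O(r^m)$, because $m\le\min\{n+2,1\}$, and $m<1$ when $n=-1$, see \eqref{n}. Thus \eqref{w} holds, and $R_\lambda$ is bounded from $X_m$ to $X_n$ for each $n\in J$.

\medskip
\noindent\textbf{(iii)} \emph{The boundary value.} For $x\le1$, it follows from \eqref{zero} and \eqref{b} that
\begin{equation*}
|f(x)|\le C\int_0^\infty\min\big\{1,(x/r)^{1-\kappa}\big\}\,|g(r)|\,r^m\,\rd r,
\end{equation*}
so $f(x)\to0$ as $x\to0$ by dominated convergence. Together with (i) and (ii), this shows that $f\in\dom(A_{1,m})$ and $(\lambda-A_{1,m})f=g$.

\medskip
\noindent\textbf{(iv)} \emph{Uniqueness.} Let $u\in\dom(A_{1,m})$ satisfy $\Gk u=\lambda u$. By \eqref{ode}, $u$ is a linear combination of $\varphi$ and $\psi$, and then $u\in X_m$ and \eqref{inf} force $u=c\psi$ for some $c\in\C$. Hence $u(x)\to cc_0$ as $x\to0$. If $m=1$, the boundary condition gives $c=0$. If $m<1$, then $\inf J<-1$, so that $u\in X_n$ for some $n<-1$, and again $c=0$.
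\end{proof}

For $\lambda>0$ the operator $R_\lambda$ is positive, since $\varphi$ and $\psi$ are. We use this to estimate its norm.

\begin{lem}\label{L4}
If $m\in[\kappa,1]$, then $\|R_1\|_{\mathcal{L}(X_m)}\le1$.
\end{lem}

\begin{proof}
By density and $|R_1g|\le R_1|g|$, it suffices to consider a continuous $g\ge0$ with compact support in $(0,\infty)$. Then $f:=R_1g$ is non-negative and of class $C^2$. For $h:=x^{\kappa-m}f$ we have $x^{2m-\kappa}h'=x^mf'-(m-\kappa)x^{m-1}f$, and therefore
\begin{equation}\label{id}
\big(x^{2m-\kappa}h'\big)'=x^m\,\Gk f+(m-\kappa)(1-m)\,x^{m-2}f.
\end{equation}
The last term is non-negative and $\Gk f=f-g$, so that
\begin{equation*}
\int_\varepsilon^\rho(f-g)\,x^m\,\rd x\le\rho^{2m-\kappa}h'(\rho)-\varepsilon^{2m-\kappa}h'(\varepsilon),\quad 0<\varepsilon<\rho.
\end{equation*}
Near zero, \eqref{R} shows that $h$ is a non-negative multiple of the increasing function $x^{1-m}\cdot x^{\kappa-1}\varphi$. Thus $h'(\varepsilon)\ge0$ for small $\varepsilon$. Near infinity, $h$ is a multiple of $x^{\kappa-m}\psi$ and tends to zero. Since $h\ge0$, there are arbitrarily large $\rho$ with $h'(\rho)\le0$. Letting $\varepsilon\to0$, and $\rho\to\infty$ through such values, we obtain $\|f\|_{X_m}\le\|g\|_{X_m}$.
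\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The domain of $A_{1,m}$ is invariant under dilations, and it is dense in $X_m$ because it contains $C_c^\infty((0,\infty))$. In view of Proposition~\ref{P1}, the positivity of $R_\lambda$ for $\lambda>0$, and Lemma~\ref{L4}, all assertions follow from Lemma~\ref{L1}.
\end{proof}

\begin{rem}\label{R1}
The proof gives two further facts. First, step~(iii) holds for every $m\in(\kappa-2,1]$, and the boundary condition alone suffices to get $c=0$ in step~(iv). Hence the three domains have the common description
\begin{equation*}
\dom(A_{1,m})=\Big\{f\in X_m\,\Big|\,\Gk f\in X_m,\ \lim_{x\to0}f(x)=0\Big\}.
\end{equation*}
Second, the semigroup is not contractive for $m<\kappa$. Indeed, for a non-zero $f\ge0$ in $C_c^\infty((0,\infty))$, the derivative of $\|e^{tA_{1,m}}f\|_{X_m}$ at $t=0$ is $\int_0^\infty x^m\Gk f\,\rd x$, which equals $(\kappa-m)(1-m)\|f\|_{X_{m-2}}>0$ by \eqref{id}.
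\end{rem}

\section{General Operators}\label{S4}

The substitution below is the one used in \cite[Section~4]{GLW}, which follows \cite{MNS18}. Writing the operators in terms of $\vartheta=x\partial_x$ shortens the computation.

\begin{proof}[Proof of Theorem~\ref{T2}]
Set
\begin{equation*}
\gamma:=\frac{2-\alpha}{2},\qquad l:=\frac{1-a-\delta}{2},\qquad \kappa:=1-\frac{\delta}{\gamma}<1,\qquad (Tu)(x):=|\gamma|\,x^l\,u(x^\gamma).
\end{equation*}
For each $r\in\R$, the change of variables $y=x^\gamma$ shows that $T$ is an isometric lattice isomorphism from $X_r$ onto $X_{N(r)}$, where $N(r):=\gamma(r+1)-l-1$. The roots of $t^2+(a-1)t+b$ are $l$ and $l+\delta$, so that
\begin{equation*}
\mathcal{A}_\alpha(a,b)=x^{-2\gamma}(\vartheta-l)(\vartheta-l-\delta).
\end{equation*}
From $(\vartheta-l)Tu=\gamma T\vartheta u$ and $x^{-2\gamma}Tu=T(x^{-2}u)$ we get, in the sense of distributions,
\begin{equation*}
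\mathcal{A}_\alpha(a,b)\,Tu=\gamma^2\,T\big(x^{-2}\vartheta(\vartheta-1+\kappa)u\big)=\gamma^2\,T\,\Gk u.
\end{equation*}
The affine map $N$ sends $\kappa-2$, $\kappa$, and $1$ to $n_0$, $n_1$, and $n_2$. Hence $m:=N^{-1}(n)$ lies in $(\kappa-2,1]$, and $N(m-2)=n-2+\alpha$. Moreover, $u(y)\to0$ as $y\to0$ if and only if $x^{-l}(Tu)(x)\to0$ as $x\to x_0$. It follows that $T$ maps $\dom(A_{1,m})$ onto $\dom(\mathbb{A}_n)$ and that $\mathbb{A}_n=\gamma^2\,TA_{1,m}T^{-1}$. Theorem~\ref{T1} now gives the result.
\end{proof}

\begin{rem}\label{R2}
If $D=0$, the same substitution leads to $\kappa=1$ and $m\in(-1,1]$. The function $K_0(\sqrt\lambda\,\cdot)$ has only a logarithmic singularity at zero \cite[9.6.8]{AS} and thus belongs to $X_r$ for all $r>-1$. Its image under $T$ therefore lies in the domain described in~{\rm(c1)}. Every $\lambda>0$ is then an eigenvalue, and the operator with this domain does not generate a strongly continuous semigroup.
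\end{rem}

\end{document}
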